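\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}[1]{\mathbf 1[#1]}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\bhead}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\ihead}[1]{\smallskip\noindent\textit{#1.}}

\title{Near-Optimal Regret in Polynomial Time for Non-Truthful Auctions\\ with Budget and ROI Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

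\begin{document}
\maketitle

\begin{abstract}
An autobidder must maximize an advertiser's objective over many auctions while respecting a budget and a return-on-investment (ROI) constraint. We study this problem in $T$ first-price, second-price or hybrid auctions with full information feedback. The value and the highest competing bid are drawn i.i.d.\ from an unknown distribution and may be arbitrarily correlated. Aggarwal, Fikioris and Zhao gave an exponential-time algorithm with regret $\tilde O(\sqrt{LT}/(\beta^2\rho))$ against $L$-Lipschitz bidding functions. Here $\rho$ is the budget per round and $\beta$ is the largest ROI slack that can be earned per round.

Our main result is a polynomial-time algorithm that always satisfies both constraints and has regret $O\big((\rho+\beta)\sqrt{LT/\min\{\rho,\beta\}}\,\log T\big)$. It competes with the larger class of functions of total variation at most $L$, which includes all monotone functions, and it needs to know neither $L$ nor $\beta$.

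We also prove a lower bound that matches this regret in $T$, $L$, $\rho$ and $\beta$ simultaneously, up to the factor $\log T$. The lower bound holds even for Lipschitz functions and for algorithms that satisfy the constraints only in expectation.
\end{abstract}

\section{Introduction}

Many advertisers leave their bidding to an algorithm. The advertiser states an objective, a budget and a target ROI, and the algorithm bids in a long sequence of auctions. In a truthful auction it is enough to scale all values by one well-chosen multiplier. In a first-price auction the right bid also depends on the competition, which can vary with the value in an unknown way. The algorithm then has to learn a whole function from values to bids while staying within its constraints.

We work in the model of Aggarwal, Fikioris and Zhao \cite{AFZ}. In each of $T$ rounds, a value and a highest competing bid are drawn from a fixed joint distribution. The total payment may exceed neither $\rho T$ nor the total value won. Regret is measured against the best mixture of bidding functions from a given class that is feasible in expectation. Let $\beta$ be the largest expected value minus payment that a function in the class earns per round.

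The main theorem of \cite[Theorem 4.1]{AFZ} gives an algorithm that satisfies both constraints exactly. With probability $1-\delta$, its regret against $L$-Lipschitz functions is
\begin{equation}\label{eq:old}
\frac{1}{\beta^2\rho}\,O\Big(\sqrt{LT}\log T+\sqrt{T\log(1/\delta)}\Big),
\end{equation}
provided that $\beta$ is polynomially larger than $T^{-1/2}$. The algorithm takes exponential time, and their polynomial-time variant needs the value and the competing bid to be independent. Deng, Li, Tang and Zhang \cite{DLTZ} later competed with all bidding strategies, but they too assume independence, and they allow the ROI constraint to be violated. To our knowledge, \eqref{eq:old} is still the best bound for correlated inputs.

\bhead{Our results and techniques}
We improve the regret, the running time and the benchmark together.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
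In any mixture of first- and second-price auctions, there is a polynomial-time algorithm that always satisfies both constraints and, with probability $1-\delta$, has regret
\[
O\left((\rho+\beta)\sqrt{\frac{LT}{\min\{\rho,\beta\}}}\;\log\frac T\delta\right)
\]
against bidding functions of total variation at most $L$. This holds for value maximizers and for quasi-linear bidders, and for every $\beta>0$. The algorithm is not given $L$, $\beta$ or $\delta$.
\end{theorem}

For polynomially small $\delta$, the logarithmic factor is the same as in \eqref{eq:old}, and $1/(\beta^2\rho)$ is replaced by at most $2/\sqrt{\min\{\rho,\beta\}}$. Only for much smaller $\delta$ is the dependence on $\delta$ in \eqref{eq:old} better than ours. The new polynomial factors cannot be improved.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
For a value maximizer in first-price auctions, every algorithm that satisfies the constraints in expectation has regret
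$\Omega\big((\rho+\beta)\min\{T,\sqrt{LT/\min\{\rho,\beta\}}\}\big)$ on some instance, even against $L$-Lipschitz functions.
\end{theorem}

The two theorems determine the minimax regret with full information up to one factor of $\log T$. We do not know whether that factor is needed, and we do not study bandit feedback.

Section~\ref{sec:ext} gives three extensions. Under independence, our algorithm competes with all bidding strategies. If a small ROI violation is allowed, the dependence on $\beta$ disappears. For the more abstract payment rules of \cite{AFZ}, we replace $1/(\beta^2\rho)$ by $1/\min\{\rho,\beta\}$, still in polynomial time.

\bhead{Main technical challenges}
Three obstacles have to be overcome.

\ihead{Too Many Bidding Functions}
An $\e$-cover of the benchmark has exponential size. We work instead with polynomially many rectangles, each the product of an interval of values and an interval of bids. Each rectangle runs exponential weights over at most five ways to proceed. A function of bounded variation is tracked by a tree of rectangles whose heights add up to $O(L\log T)$.

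\ihead{Errors Relative to the Reward}
When $\rho$ or $\beta$ is small, the Lagrange multipliers are large and they amplify the learning error. We prove a chaining bound whose error shrinks with the reward that is earned. The reason is specific to auctions. A lower bid saves money only when it wins, and it then earns about as much as it could have lost by being too low.

\ihead{Exact Constraints}
Repairing an ROI violation uses up budget, and a generic argument therefore pays for the product $\beta\rho$. We show that the two difficulties never occur together. Either the policy that earns the most slack is affordable, or the budget is so tight that bidding above the value is useless.

\subsection{Related work}

The closest paper is \cite{AFZ}. We take from it the model, the replacement of harmful bids by a safe bid, and the rule of switching to a slack-earning policy when the slack is low. It also proves an $\Omega(\sqrt{T/\beta})$ lower bound for constant $\beta$ when the ROI constraint must hold on every run. Its algorithm builds on the primal/dual framework of Castiglioni, Celli and Kroer \cite{CCK}, which we do not use.

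\textbf{Bidding with constraints}: Balseiro and Gur \cite{BG} and Feng, Padmanabhan and Wang \cite{FPW} treat truthful auctions. For first-price auctions with independent values and competing bids, Wang et al.\ \cite{WYDK} handle a budget, and \cite{DLTZ} obtain $\tilde O(\sqrt T)$ regret and ROI violation. Hu et al.\ \cite{HWYZZ} allow unknown values in a linear contextual model. Re-solving a linear program on a doubling schedule, as we do, is a standard device \cite{AWY}.

\textbf{Bidding without constraints}: Cesa-Bianchi et al.\ \cite{CGGG} chain learners in a hierarchy to compete with Lipschitz policies. Han et al.\ \cite{HZFOW} adapt this to first-price auctions by observing that the highest bid in an interval is a ``good expert''. They also make the algorithm efficient. They show that monotone functions cannot be learned with adversarial values, and give positive results under further assumptions. Our learner descends from theirs. What we add is the relative error bound and the treatment of bounded variation under an arbitrary value distribution.

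\textbf{Adaptive partitions}: Competing with the best pruning of a tree goes back to \cite{WST,HS}. Refining a cell until a function varies little on it is a classical idea in approximation theory \cite{BS}.

\section{Preliminaries}\label{sec:prelim}

In round $t\in[T]$, a pair $(v_t,d_t)\in[0,1]^2$ is drawn independently from an unknown distribution $\D$. The bidder sees her value $v_t$, bids $b_t\in[0,1]$, and then sees the highest competing bid $d_t$. With $x_t=\one{b_t\ge d_t}$, her payment, surplus and utility are
\[
c_t=x_t\,p(b_t,d_t),\qquad g_t=x_tv_t-c_t,\qquad u_t=x_tv_t-\nu c_t .
\]
The price function $p$ and the number $\nu\in[0,1]$ are known, and $\nu=0$ is a value maximizer. The budget constraint is $\sum_tc_t\le\rho T$, where $\rho\in(0,1]$. The ROI constraint, with the target normalized to one, is $\sum_tg_t\ge0$. Running times count arithmetic operations, exponentials and evaluations of $p$.

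\begin{assumption}\label{asm}
For every $d$, we have $p(d,d)=d$, and $p(\cdot,d)$ is non-decreasing and $1$-Lipschitz on $[d,1]$.
\end{assumption}

Thus a winner pays between $d$ and $b$. The assumption covers $p(b,d)=qb+(1-q)d$ for all $q\in[0,1]$, which includes every example in \cite{AFZ}. It is narrower than their abstract assumption, to which we return in Section~\ref{sec:ext}.

\bhead{Benchmark}
A \emph{policy} $\pi$ maps each value to a distribution over bids. Write $V(\pi),P(\pi),G(\pi),U(\pi)$ for its expected value won, payment, surplus and utility in one round. These are linear under mixing, and $U=G+(1-\nu)P$. Let $\conv(\cdot)$ denote the set of finite mixtures. Since $(V,P)$ lies in the plane, infinite mixtures would add nothing.

Fix $L\ge1$ and let $\F_L$ be the functions $[0,1]\to[0,1]$ of total variation at most $L$. It contains all $L$-Lipschitz and all monotone functions. Fix any class $\F\subseteq\F_L$ that contains the zero function, and put
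\[
\opt=\sup\{U(F):F\in\conv(\F),\ P(F)\le\rho,\ G(F)\ge0\},\qquad \beta=\sup_{f\in\F}G(f).
\]
The \emph{regret} is $T\cdot\opt-\sum_tu_t$. The identity for $U$ gives $\opt\le\min\{1,\rho+\beta\}$.

\bhead{The Lagrangian and capped bids}
After normalization, every Lagrangian of this program equals, up to a constant, $R_\theta=V-\theta P$ for some $\theta\ge\nu$. Let $R^*_\theta=\sup_{f\in\F}R_\theta(f)\in[0,1]$, so that $R_1^*=\beta$. For $\theta>0$ and a pair $(v,d)$, define
\[
r(b)=\one{b\ge d}\big(v-\theta p(b,d)\big),\qquad h(b)=r\big(\min\{b,v/\theta\}\big).
\]
We call $\min\{b,v/\theta\}$ the \emph{$\theta$-cap} of $b$. It is the safe-bid replacement of \cite{AFZ}.

\begin{lemma}\label{lem:cap}
For all bids $b\le b'$:
\begin{enumerate}
\item[(a)] $r(b)^+\le h(b)\le1$;
\item[(b)] $h(b)-h(b')\le\theta(b'-b)$;
\item[(c)] $h(b')-h(b)\le(v-\theta b)^+$;
\item[(d)] if $h(b)>0$, then $h(b)\ge(v-\theta b)^+$.
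\end{enumerate}
\end{lemma}

Let $\bar\pi$ be the policy $\pi$ with every bid replaced by its $1$-cap. On every pair $(v,d)$ and every draw of the bid, $\bar\pi$ pays no more than $\pi$. By (a), its surplus is at least the positive part of the surplus of $\pi$.

We use one standard concentration inequality, applied to both $X_t$ and $-X_t$.

\begin{lemma}\label{lem:conc}
Let $X_1,X_2,\ldots\in[-1,1]$ be adapted to a filtration, and let $\kappa\in(0,1]$ and $\ell>0$. With probability at least $1-e^{-\ell}$, for all $\tau$,
\[
\sum_{t\le\tau}\big(X_t-\E_{t-1}X_t\big)\le\kappa\sum_{t\le\tau}\E_{t-1}|X_t|+\ell/\kappa .
\]
\end{lemma}

\section{Learning the Lagrangian in polynomial time}\label{sec:learn}

In this section we set the constraints aside. From samples of $\D$ we compute a short list of policies that nearly maximizes every Lagrangian.

\begin{definition}[Rich set]
A finite set $\Pi$ of policies is \emph{$(\e,\alpha)$-rich} if
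\[
\max_{\pi\in\Pi}R_\theta(\pi)\ge(1-\e)R^*_\theta-\e\alpha(1+\theta)\qquad\text{for all }\theta\ge\nu .
\]
\end{definition}

\subsection{Overview of the Learner}

\begin{theorem}\label{thm:rich}
Let $n=2^k$. Given $2n$ samples from $\D$, one can compute in time polynomial in $n$ a set $\Pi$ of at most $4n^3$ policies with the following properties.
\begin{enumerate}
\item $\Pi$ contains the zero policy, and $\bar\pi\in\Pi$ whenever $\pi\in\Pi$. No policy in $\Pi$ ever has negative utility.
\item Let $\alpha\in(0,1]$ and $\ell\ge2k+2$, and suppose that $\e=300\,\ell\sqrt{L/(\alpha n)}\le1/25$. Then $\Pi$ is $(\e,\alpha)$-rich with probability at least $1-3n^2e^{-\ell}$.
\end{enumerate}
The computation does not use $\F$, $L$, $\alpha$ or $\ell$.
\end{theorem}

The first $n$ samples, the \emph{seeds}, are used to partition the values. The other $n$ samples train an online learner, once for each pair
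\[
\theta\in\Theta=\{\nu+i/n:i\in[n^2]\},\qquad \eta\in\{2^{-1},\dots,2^{-k}\}.
\]
Each run yields a policy $\pi_{\theta,\eta}$. The set $\Pi$ consists of these policies, their $1$-caps and the zero policy. We now describe one run.

\subsection{Experts on Rectangles}

\ihead{Cells}
We build a tree of intervals of values, called \emph{cells}, with root $[0,1]$. A cell $Q$ is a leaf if it is a single point or contains no seed value. Otherwise, let $x$ be a seed value that is a median of the seed values in $Q$. The children of $Q$ are the nonempty sets among $Q\cap[0,x)$, $\{x\}$ and $Q\cap(x,1]$. A child that is not a single point keeps at most half of the seeds, so internal cells have depth at most $k$.

\ihead{Nodes}
A \emph{node} is a pair $z=(Q,J)$ of a cell $Q$ and a bid interval $J=[a,a+\lambda]\subseteq[0,1]$. We require that $\lambda\in\{1,\frac12,\dots,\frac1n\}$, that $a$ is a multiple of $\lambda/2$, and that the length $|Q|$ is at most $\lambda$. The root node is $z_0=([0,1],[0,1])$. Given $v\in Q$, the node outputs a distribution on $J$ by mixing at most five experts:
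\begin{itemize}
\item \emph{top} suggests the bid $a+\lambda$;
\item \emph{split} follows the node $(Q',J)$, where $Q'$ is the child of $Q$ that contains $v$, and is present if $Q$ is not a leaf;
\item three \emph{narrowing} experts follow the nodes $(Q,[a+\frac{j\lambda}4,a+\frac{(j+2)\lambda}4])$ for $j=0,1,2$, and are present if $\lambda>1/n$ and $|Q|\le\lambda/2$.
\end{itemize}

\ihead{Weights}
Number the training samples $1,\dots,n$, and let $h_t$ be the function $h$ of sample $t$. If $v_t\in Q$, let $H_t(e)$ be the mean of $h_t$ under the suggestion of expert $e$ at time $t$ for the value $v_t$. Define $H_t(z)$ in the same way for the output of the node. Put
\[
\Delta_z=(1+\theta)\lambda,\qquad M_z=\Delta_z+(\sup Q-\theta a)^+,\qquad\gamma_z=\eta/\Delta_z .
\]
If $\gamma_zM_z>1/2$, the node is \emph{frozen} and always follows top. Otherwise, at time $t$ it gives expert $e$ a weight proportional to
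\[
\exp\Big(\gamma_z\sum_{s<t:\,v_s\in Q}H_s(e)\Big).
\]
The policy $\pi_{\theta,\eta}$ picks $t\in[n]$ uniformly, draws a bid from the output of $z_0$ at time $t$, and submits its $\theta$-cap.

For a node $z=(Q,J)$ and its experts $e$, write $S(z)$ and $S(e)$ for the sums of $H_t(z)$ and $H_t(e)$ over all $t$ with $v_t\in Q$. The next lemma is the key step. A node loses only a small \emph{fraction} of the reward, plus a term proportional to its height.

\begin{lemma}\label{lem:node}
For every training sequence, node $z$ and expert $e$ of $z$,
\[
S(z)\ge(1-12\eta)S(e)-4\Delta_z/\eta .
\]
\end{lemma}

\subsection{Tracking a Function of Bounded Variation}

For $f\in\F_L$, let $\omega(Q)=|Q|+\sup_Qf-\inf_Qf$. Over disjoint cells, these numbers sum to at most $1+L\le2L$. To follow $f$, we narrow the bid interval when $\omega(Q)$ is small compared with it, and split the cell otherwise. The heights of the visited nodes can then be charged to the numbers $\omega(Q)$.

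\begin{lemma}\label{lem:track}
For every $f\in\F_L$ there is a function $f^+:[0,1]\to[0,1]$, determined by $f$ and the cells, such that $0\le f^+(v)-f(v)\le1/n+4\omega(Q_v)$, where $Q_v$ is the leaf that contains $v$. If $\ell\ge2k+2$ and $\eta\le1/12$, then for every training sequence
\[
S(z_0)\ge(1-12\ell\eta)\sum_{t=1}^nh_t(f^+(v_t))-\frac{104(1+\theta)\ell L}{\eta}.
\]
\end{lemma}

Theorem~\ref{thm:rich} follows by taking $\eta\approx\sqrt{L/(\alpha n)}$ and passing from the training sample to $\D$. The proofs are in Appendix~\ref{app:learn}.

\section{Exact satisfaction of both constraints}\label{sec:exact}

We now turn rich sets into a bidding algorithm and obtain our main theorem.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm}, there is an algorithm that is given only $T,\rho,\nu$ and $p$, runs in time polynomial in $T$, and satisfies the budget and ROI constraints with probability $1$. For every $L\ge1$, every class $\F\subseteq\F_L$ with $0\in\F$ and $\beta>0$, and every $\delta\in(0,1)$, with probability at least $1-\delta$ its regret is
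\[
O\left((\opt+\alpha)\sqrt{\frac{LT}{\alpha}}\;\log\frac{2T}\delta\right),\qquad\text{where }\alpha=\min\{\rho,\beta\}.
\]
The hidden constant is absolute.
\end{theorem}

Since $\opt+\alpha\le2\min\{1,\rho+\beta\}$, this gives the bounds in the introduction. For a value maximizer we have $\opt\ge\alpha$: take a function with surplus close to $\beta$ and, if it overspends, mix it with zero until it pays $\rho$. Such a bidder therefore earns a fraction $1-O(\sqrt{L/(\alpha T)}\log(2T/\delta))$ of the benchmark.

\bhead{The algorithm}
Bid $0$ in the first three rounds. For $n=1,2,4,\dots$ with $3n<T$, the rounds $3n+1,\dots,\min\{6n,T\}$ form an \emph{epoch}. Let $N\le3n$ be its length. The epoch runs as follows.
\begin{enumerate}
\item Compute $\Pi$ from rounds $1,\dots,2n$ by Theorem~\ref{thm:rich}, and let $\Pi_0=\{\bar\pi:\pi\in\Pi\}$.
\item Let $\hat U,\hat P,\hat G$ be $U,P,G$ under the empirical distribution of rounds $2n+1,\dots,3n$. Let $\pi^\star$ maximize $\hat G$ over $\Pi_0$. Call the epoch \emph{cautious} if $\hat P(\pi^\star)>\rho$.
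\item Let $\hat w$ maximize $\hat U(w)$ subject to $\hat P(w)\le\rho$ and $\hat G(w)\ge0$. The maximum is over $w\in\conv(\Pi_0)$ in a cautious epoch, and over $w\in\conv(\Pi)$ otherwise.
\item In each round, use the first rule that applies, with fresh randomness:
\begin{enumerate}
\item if the payments of this epoch exceed $\rho N-1$, bid $0$;
\item if the epoch is not cautious and its surplus so far is below $1$, play $\pi^\star$;
\item play $\hat w$.
\end{enumerate}
\end{enumerate}

Rule (a) keeps the payments of the epoch at most $\rho N$. Policies in $\Pi_0$ never have negative surplus, and other policies are played only when the surplus of the epoch is at least $1$. Both constraints therefore hold in each epoch, and hence overall. It remains to bound the regret of an epoch.

\begin{proposition}\label{prop:epoch}
Let $\alpha=\min\{\rho,\beta\}>0$, $\ell\ge1$ and $\sqrt{\ell/(\alpha n)}\le\e\le1/25$. Condition on a set $\Pi$ that is $(\e,\alpha)$-rich and has property~1 of Theorem~\ref{thm:rich}. With probability at least $1-(6|\Pi|+3)e^{-\ell}$, the utility of the epoch is at least
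\[
N\cdot\opt-150\,\e n\,(\opt+\alpha).
\]
\end{proposition}

By duality, richness gives a mixture that is nearly optimal and nearly feasible. If $\pi^\star$ is affordable, an $O(\e)$ share of it repairs the ROI constraint. If it is not, we cap all bids and spend the freed budget on $\pi^\star$, which loses nothing. The proofs are in Appendix~\ref{app:exact}.

\section{Regret lower bound}\label{sec:lower}

In this section we show that Theorem~\ref{thm:main} is tight up to its logarithm.

\begin{theorem}\label{thm:lower}
Consider a value maximizer in first-price auctions. Let $T\ge1$, $L\ge4$, $\rho\in(0,1]$ and $\beta_0\in(0,2^{-9}]$. Let $\F\subseteq\F_L$ contain all $L$-Lipschitz functions. There is a finite family of distributions, each with $\beta\in[\beta_0,128\beta_0]$, such that the following holds. Any algorithm that satisfies both constraints in expectation on every member has, on some member, expected regret
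\[
\Omega\left((\rho+\beta_0)\min\left\{T,\sqrt{\frac{LT}{\min\{\rho,\beta_0\}}}\right\}\right).
\]
\end{theorem}

A bidder who knows $\D$ can approach $T\cdot\opt$ while meeting the constraints in expectation, so this regret is purely a cost of learning. In our instances, each value faces one of two competing bids that are about $s\approx\min\{\rho,\beta_0\}/(\rho+\beta_0)$ apart. The binding constraint makes the choice between them a near tie. A Lipschitz function can make this choice separately at about $L/s$ values, and the learner must discover each choice from data. The proof is in Appendix~\ref{app:lower}.

\section{Extensions}\label{sec:ext}

We close with three consequences of the analysis, proved in Appendix~\ref{app:ext}. First, under independence the benchmark needs no restriction.

\begin{corollary}\label{cor:indep}
If $v$ and $d$ are independent, Theorem~\ref{thm:main} holds with $L=1$ when $\F$ is the class of all measurable bidding functions.
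\end{corollary}

Second, $\beta$ matters only because the ROI constraint is enforced. The next result removes $\beta$ from the approximate guarantee of \cite[Theorem 3.2]{AFZ}. It also gives an analogue for correlated inputs of the full-information result of \cite{DLTZ}.

\begin{proposition}\label{prop:approx}
Under Assumption~\ref{asm}, there is a polynomial-time algorithm, given also $L$ and $\delta$, that always satisfies the budget. With probability at least $1-\delta$, its regret and its ROI violation $(-\sum_tg_t)^+$ are both $O(\sqrt{LT/\rho}\,\log(2T/\delta))$. This holds even if $\beta=0$.
\end{proposition}

Third, consider \cite[Assumption 3.1]{AFZ}. It asks that $p:[0,1]^2\to[0,1]$ has $p(0,0)=0$ and is non-decreasing and $1$-Lipschitz in $b$. Call a bid \emph{harmless} for $(v,\theta)$ if $r(b)\ge0$ for all $d$. The assumption also asks for a harmless bid $b^\circ(v,\theta)$ such that $r(b^\circ)\ge r(b)$ for all $d$ and all $b$ that are not harmless. We count a test of harmlessness and an evaluation of $b^\circ$ as one operation each.

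\begin{proposition}\label{prop:general}
Under this assumption in place of Assumption~\ref{asm}, Theorem~\ref{thm:main} holds with regret
\[
O\left(\frac{\opt+\alpha}{\alpha}\sqrt{LT}\,\log\frac{2T}\delta\right)=O\left(\frac{\sqrt{LT}}{\min\{\rho,\beta\}}\log\frac{2T}\delta\right).
\]
\end{proposition}

\appendix

\section{Deferred proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Let $\tilde b\le\tilde b'$ be the $\theta$-caps of $b$ and $b'$. If $\tilde b$ wins, it pays at most $\tilde b\le\min\{b,v/\theta\}$. This gives $h\ge0$ and (d), and $h\le1$ is clear.

For the rest of (a), suppose that $\tilde b=v/\theta<b$. If $d\le\tilde b$, capping does not raise the price. If $d>\tilde b$, then $r(b)\le0$, because a winner pays at least $d$.

For (b), either $\tilde b$ loses and $h(b)=0$, or both caps win and their prices differ by at most $\tilde b'-\tilde b\le b'-b$.

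In (c), the left side can be positive only if $\tilde b<d\le\tilde b'$. Then $\tilde b=b$ and $h(b')\le v-\theta d\le v-\theta b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Since $e^x\le1+x+x^2$ on $[-1,1]$ and $X_t^2\le|X_t|$, we have
\[
\E_{t-1}e^{\kappa X_t}\le\exp\big(\kappa\E_{t-1}X_t+\kappa^2\E_{t-1}|X_t|\big).
\]
So $\exp\sum_{t\le\tau}\big(\kappa X_t-\kappa\E_{t-1}X_t-\kappa^2\E_{t-1}|X_t|\big)$ is a nonnegative supermartingale that starts at $1$. By Ville's inequality, it ever exceeds $e^\ell$ with probability at most $e^{-\ell}$.
\end{proof}

\section{Deferred proofs of Section~\ref{sec:learn}}\label{app:learn}

\begin{proof}[Proof of Lemma~\ref{lem:node}]
Let $z=(Q,[a,a+\lambda])$ and drop the subscript $z$. All sums over $t$ range over the samples with $v_t\in Q$. For $b\in[a,a+\lambda]$, let $y_t(b)=h_t(b)-h_t(a+\lambda)$. Parts (b) and (c) of Lemma~\ref{lem:cap} give
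\[
-M\le y_t(b)\le\Delta\le M .
\]
If $y_t(b)>0$, then $h_t(b)>0$. Since $v_t\ge\sup Q-\lambda$ and $b\le a+\lambda$, part (d) then gives $h_t(b)\ge(v_t-\theta b)^+\ge M-2\Delta$. As $y_t(b)^+$ is at most both $\Delta$ and $h_t(b)$, we get in all cases
\[
M\,y_t(b)^+\le\big(h_t(b)+2\Delta\big)\,y_t(b)^+\le3\Delta\,h_t(b).
\]
Let $Y_t(e)=H_t(e)-H_t(\text{top})$. Averaging over the suggestion of $e$ yields
\begin{equation}\label{eq:self}
|Y_t(e)|\le M,\qquad M\,Y_t(e)^+\le3\Delta\,H_t(e).
\end{equation}

If $z$ is frozen, then $\Delta/M<2\eta$. So \eqref{eq:self} gives $S(e)-S(z)=\sum_tY_t(e)\le6\eta S(e)$, which suffices.

Otherwise $\gamma M\le1/2$. Let $w_t(e)$ be the normalized weights. They are unchanged if $H_t$ is replaced by $Y_t$ in their definition. Let $W=\sum_t\sum_ew_t(e)Y_t(e)=S(z)-S(\text{top})$. The usual potential argument, with $e^x\le1+x+x^2$ and at most five experts, gives
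\[
S(e)-S(z)\le\frac{\ln5}{\gamma}+\gamma\sum_t\sum_{e'}w_t(e')\,Y_t(e')^2 .
\]
By \eqref{eq:self}, $Y_t^2\le M|Y_t|=M(2Y_t^+-Y_t)\le6\Delta H_t-MY_t$. Hence, for every $e$,
\[
S(e)-S(z)\le A-\gamma MW,\qquad\text{where }A=\frac{\ln5}{\gamma}+6\eta S(z)\ge0 .
\]
Taking $e=\text{top}$ gives $-W\le A/(1-\gamma M)\le2A$, so $-\gamma MW\le A$. Therefore
\begin{equation}\label{eq:node}
S(e)-S(z)\le2A\le4\Delta/\eta+12\eta S(z).
\end{equation}
Rearranging and using $1-12\eta\le1/(1+12\eta)\le1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
We build a tree of nodes from $z_0$, keeping the invariant $f(Q)\subseteq J$. At a node $(Q,J)$ with $|J|=\lambda$, apply the first rule that fits.
\begin{enumerate}
\item If $\lambda=1/n$, stop.
\item If $\omega(Q)\le\lambda/4$, the narrowing experts are present, and one of their three intervals contains $f(Q)$. Move to that node.
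\item If $Q$ is not a leaf, move to the nodes $(Q',J)$ for all children $Q'$ of $Q$.
\item Stop.
\end{enumerate}
The cells of the terminal nodes partition $[0,1]$. For a terminal node $(Q,J)$, set $f^+=\max J$ on $Q$. Then $0\le f^+-f\le\lambda$ on $Q$. Moreover, either $\lambda=1/n$, or $Q$ is a leaf and $\lambda<4\omega(Q)$. This proves the first claim.

A path from $z_0$ has at most $k+1$ splits and $k$ narrowings, so it has at most $2k+2\le\ell$ nodes. Apply Lemma~\ref{lem:node} at each node of the tree to the expert we followed, using top at the terminal nodes. The reward $S(\text{split})$ is the sum of $S$ over the child nodes, and all rewards are nonnegative. Induction from the terminal nodes therefore gives
\[
S(z_0)\ge(1-12\eta)^\ell\sum_{t=1}^nh_t(f^+(v_t))-\frac{4(1+\theta)}\eta\sum_{(Q,J)}|J|,
\]
where the last sum is over the nodes of the tree.

The nodes that share a cell form a chain along which $|J|$ halves. The chain of the root cell contributes at most $2$. If a cell $Q$ is split, then $|J|<4\omega(Q)$ at that node, so the chains of its at most three children contribute at most $24\omega(Q)$ together. Internal cells occupy at most $k+1\le\ell/2$ depths, and $\omega$ sums to at most $2L$ at each depth. Hence $\sum|J|\le2+24\ell L\le26\ell L$. Finally, $(1-12\eta)^\ell\ge1-12\ell\eta$.
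\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
We have $|\Pi|\le2(n^2k+1)\le4n^3$. Every bid $b$ of a policy in $\Pi$ satisfies $\nu b\le v$, so its utility is nonnegative. This proves property~1.

A value lies in at most $k+2$ cells, and there are fewer than $4n$ bid intervals. Hence one training step, or one exact evaluation of the output of $z_0$ at a given time, takes $\tilde O(n)$ operations. All policies can thus be trained, and evaluated exactly on $n$ further samples, in $\tilde O(n^5)$ operations.

We turn to property~2. Let $\eta_0=\sqrt{L/(\alpha n)}$, and let $\eta$ be the power of two in $[\eta_0,2\eta_0)$. Since $\e\le1/25$, we have $14\ell\eta\le1$ and $n\ge\ell$, and $\eta$ is one of the values tried.

\ihead{Leaves have small mass}
Write the seed values as $\phi(\zeta_1),\dots,\phi(\zeta_n)$, where $\phi$ is the quantile function of $v$ and the $\zeta_i$ are independent and uniform on $(0,1)$. Cut $(0,1)$ into $m=\lfloor n/\ell\rfloor$ equal parts. With probability at least $1-ne^{-\ell}$, each part contains some $\zeta_i$. The preimage of a cell under $\phi$ is an interval whose length is the probability of the cell. So, on this event, every cell without a seed has probability at most $2/m\le4\ell/n$. Leaves that are single points have $\omega=0$. Hence, for every $f\in\F_L$,
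\begin{equation}\label{eq:round}
\E[f^+(v)-f(v)]\le\frac1n+4\cdot2L\cdot\frac{4\ell}n\le\frac{33\ell L}{n}.
\end{equation}

\ihead{Multipliers on the grid}
Condition on the seeds. For $\theta\in\Theta$, fix $f\in\F$ with $R_\theta(f)\ge R_\theta^*-1/n$, and let $\bar h=\E\,h(f^+(v))$. Parts (a) and (b) of Lemma~\ref{lem:cap}, together with \eqref{eq:round}, give
\[
\bar h\ge R^*_\theta-34(1+\theta)\ell L/n .
\]
By the definition of $\pi_{\theta,\eta}$, we have $\sum_t\E_{t-1}H_t(z_0)=nR_\theta(\pi_{\theta,\eta})$. Lemma~\ref{lem:conc} with $\kappa=\eta$ shows that, with probability at least $1-2e^{-\ell}$,
\[
S(z_0)\le(1+\eta)\,nR_\theta(\pi_{\theta,\eta})+\frac\ell\eta,\qquad
\sum_th_t(f^+(v_t))\ge(1-\eta)\,n\bar h-\frac\ell\eta .
\]
Combining these with Lemma~\ref{lem:track},
\begin{equation}\label{eq:grid}
R_\theta(\pi_{\theta,\eta})\ge(1-14\ell\eta)\,\bar h-\frac{106(1+\theta)\ell L}{\eta n}\ge(1-14\ell\eta)R_\theta^*-\frac{140(1+\theta)\ell L}{\eta n}.
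\end{equation}
After a union bound over $\Theta$, the total failure probability is at most $3n^2e^{-\ell}$.

\ihead{All multipliers}
For $\theta\in[\nu,n]$, pick $\theta'\in\Theta\cap[\theta,\theta+1/n]$. Then $R_\theta\ge R_{\theta'}$, $R^*_{\theta'}\ge R^*_\theta-1/n$ and $1+\theta'\le2(1+\theta)$. So \eqref{eq:grid} gives
\begin{equation}\label{eq:all}
\max_{\pi\in\Pi}R_\theta(\pi)\ge(1-14\ell\eta)R^*_\theta-\frac{281(1+\theta)\ell L}{\eta n}.
\end{equation}
For $\theta>n$ the right side is negative, so the zero policy satisfies \eqref{eq:all}. Finally, $14\ell\eta\le\e$ and $281\ell L/(\eta n)\le281\ell\eta_0\alpha\le\e\alpha$.
\end{proof}

\section{Deferred proofs of Section~\ref{sec:exact}}\label{app:exact}

\begin{proof}[Proof of Proposition~\ref{prop:epoch}]
We use Lemma~\ref{lem:conc} with $\kappa=\e$ throughout. The condition on $\e$ gives
\[
1\le\ell/\e\le\e\alpha n .
\]
Let $\beta_\Pi=\max_{\Pi_0}G$. Capping does not reduce surplus, so $\beta_\Pi=\max_\Pi G$. Richness at $\theta=1$ gives $\beta_\Pi\ge(1-3\e)\beta\ge\alpha/2$. For $w\in\conv(\Pi)$, the surplus $g$ of one round played by $w$ satisfies
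\begin{equation}\label{eq:abs}
\E|g|=2\E g^+-G(w)\le2G(\bar w)-G(w)\le2\beta_\Pi-G(w).
\end{equation}

\ihead{Step 1: the estimates}
Rounds $2n+1,\dots,3n$ are independent of $\Pi$. Apply Lemma~\ref{lem:conc}, with both signs, to the utility, payment and surplus of each $\pi\in\Pi$ in these rounds, averaged over the randomness of $\pi$. Except with probability $6|\Pi|e^{-\ell}$,
\begin{equation}\label{eq:est}
|\hat U-U|\le\e(U+\alpha),\qquad|\hat P-P|\le\e(P+\alpha),\qquad|\hat G-G|\le\e(4\beta_\Pi-G)
\end{equation}
holds on $\Pi$. By linearity it then holds on $\conv(\Pi)$. The last inequality uses \eqref{eq:abs} and $\alpha\le2\beta_\Pi$. We assume \eqref{eq:est} from now on. It implies
\begin{equation}\label{eq:star}
\hat G(\pi^\star)\ge(1-3\e)\beta_\Pi\ge\beta_\Pi/2,\qquad G(\pi^\star)\ge(1-7\e)\beta_\Pi\ge\beta_\Pi/2 .
\end{equation}

\ihead{Step 2: a nearly feasible mixture}
Let $F\in\conv(\F)$ satisfy $P(F)\le\rho$ and $G(F)\ge0$, so that also $U(F)\ge0$. We claim that some $w\in\conv(\Pi)$ has
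\begin{equation}\label{eq:dual}
U(w)\ge(1-\e)U(F)-2\e\alpha,\qquad G(w)\ge-2\e\alpha,\qquad P(w)\le\rho .
\end{equation}
By the minimax theorem, it suffices to satisfy each nonnegative combination of these three inequalities. Let $y_1,y_2,y_3$ be its weights. If $y_1=y_2=0$, use the zero policy. Otherwise put $\chi=y_1+y_2$ and $\theta=(\nu y_1+y_2+y_3)/\chi\ge\nu$. Then
\[
y_1U+y_2G-y_3P=\chi R_\theta,\qquad\chi(1+\theta)\le2y_1+2y_2+y_3 .
\]
Richness gives a policy $\pi\in\Pi$ with
\[
\chi R_\theta(\pi)\ge y_1\big[(1-\e)U(F)-2\e\alpha\big]+y_2\big[(1-\e)G(F)-2\e\alpha\big]-y_3\big[(1-\e)P(F)+\e\alpha\big].
\]
The second bracket is at least $-2\e\alpha$ and the third is at most $\rho$. This proves the claim.

By \eqref{eq:est}, this $w$ has
\[
\hat U(w)\ge(1-2\e)U(F)-3\e\alpha,\qquad\hat P(w)\le(1+2\e)\rho,\qquad\hat G(w)\ge-9\e\beta_\Pi .
\]
Let $w'$ play $w$ with probability $1-2\e$ and bid zero otherwise. Then $\hat P(w')\le\rho$, $\hat G(w')\ge-9\e\beta_\Pi$ and $\hat U(w')\ge(1-2\e)\hat U(w)$.

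\ihead{Step 3: the value of the linear program}
Suppose the epoch is not cautious. Let $w''=(1-18\e)w'+18\e\,\pi^\star$. Then $\hat P(w'')\le\rho$, and $\hat G(w'')\ge0$ by \eqref{eq:star}. Also $\hat U(w'')\ge(1-20\e)\hat U(w)$.

Suppose the epoch is cautious. The capped mixture $\bar w'$ has $\hat P(\bar w')\le\rho<\hat P(\pi^\star)$. So some mixture $w''\in\conv(\Pi_0)$ of $\bar w'$ and $\pi^\star$ has $\hat P(w'')=\rho$. By the choice of $\pi^\star$, we have $\hat G(w'')\ge\hat G(\bar w')\ge\max\{0,\hat G(w')\}$. Hence
\[
\hat U(w'')=\hat G(w'')+(1-\nu)\rho\ge\hat G(w')+(1-\nu)\hat P(w')=\hat U(w').
\]

In both cases $w''$ is feasible for the program that defines $\hat w$. So $\hat U(\hat w)\ge(1-22\e)U(F)-3\e\alpha$. Taking the supremum over $F$ and applying \eqref{eq:est} once more gives
\begin{equation}\label{eq:what}
U(\hat w)\ge(1-23\e)\opt-4\e\alpha,\qquad G(\hat w)\ge-5\e\beta_\Pi .
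\end{equation}
Every policy played in the epoch has $\hat P\le\rho$, and hence $P\le(1+3\e)\rho$. By \eqref{eq:abs}, it also has $\E|g|\le3\beta_\Pi$.

\ihead{Step 4: the run}
Apply Lemma~\ref{lem:conc} to $c_t$, $-g_t$ and $-u_t$ over the rounds of the epoch. This fails with probability at most $3e^{-\ell}$.

After $t$ rounds of the epoch, the payments are at most
\[
(1+\e)(1+3\e)\rho t+\e\alpha n\le\rho t+16\e\rho n .
\]
Rule (a) needs them to exceed $\rho N-1\ge\rho N-\e\rho n$. So it is used in at most $17\e n$ rounds.

Suppose rule (b) is used in $m\ge1$ rounds. Just after the last of them, the surplus of the epoch is below $2$. Up to then, only $\pi^\star$ and $\hat w$ have been played. By \eqref{eq:star} and \eqref{eq:what},
\[
2>m\cdot\frac{\beta_\Pi}2-3n\cdot5\e\beta_\Pi-\e\cdot3n\cdot3\beta_\Pi-\e\alpha n .
\]
Since $1\le\e\alpha n\le2\e\beta_\Pi n$, this gives $m\le60\e n$.

Thus $\hat w$ is played in at least $N-77\e n$ rounds, and no round has negative utility. Let $U_0=((1-23\e)\opt-4\e\alpha)^+$, which is at most both $\opt$ and $U(\hat w)$. The utility of the epoch is at least
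\[
(1-\e)(N-77\e n)U_0-\e\alpha n\ge N\cdot\opt-149\,\e n\,\opt-13\,\e n\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Feasibility was shown in Section~\ref{sec:exact}. Each epoch builds and evaluates $\Pi$ and solves a linear program of polynomial size, so the running time is polynomial.

Let $\ell=3\ln(2T/\delta)$, which is at least $2\log_2n+2$ in every epoch. Let $\e_n=300\,\ell\sqrt{L/(\alpha n)}$. If $\e_n>1/25$, the regret of the epoch is at most $3n\opt\le75\e_nn\opt$, because utilities are nonnegative. Otherwise, Theorem~\ref{thm:rich} and Proposition~\ref{prop:epoch} bound it by $150\e_nn(\opt+\alpha)$, except with probability $30n^3e^{-\ell}$.

Since $n$ runs over powers of two below $T/3$, the failure probabilities add up to at most $2T^3e^{-\ell}\le\delta$. The total regret is at most
\[
3\opt+150(\opt+\alpha)\sum_n\e_nn=O\Big((\opt+\alpha)\,\ell\sqrt{LT/\alpha}\Big).\qedhere
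\]
\end{proof}

\section{Deferred proof of Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use Assouad's method.

\ihead{Parameters}
We distinguish an \emph{ROI case}, $\beta_0\le\rho/32$, and a \emph{budget case}, $\beta_0>\rho/32$. Define $m$ and $s$ by
\[
\text{ROI case: }\ m=\rho/4,\quad ms=2\beta_0;\qquad\text{budget case: }\ m=128\beta_0,\quad ms=\rho .
\]
In both cases $m,s\le1/4$, $m=\Theta(\rho+\beta_0)$ and $ms\le32\min\{\rho,\beta_0\}$. Put
\[
K=\Big\lfloor\frac L{16s}\Big\rfloor\ge\frac L{32s},\qquad\xi=\min\Big\{\frac14,\ \frac1{12}\sqrt{\frac K{mT}}\Big\},\qquad q=\frac12+\xi .
\]
Define price levels $a_0<a_1$ and multipliers $\mu,\lambda$ by
\begin{align*}
\text{ROI case:}&& a_0&=1-s, & a_1&=1+qs, & \mu&=\frac1{(1+2q)s}, & \lambda&=0;\\
\text{budget case:}&& a_0&=\frac{2s}{q+2}, & a_1&=2a_0, & \mu&=0, & \lambda&=\frac1{3a_0}.
\end{align*}
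In both cases $a_1\le5/4$ and $a_1-a_0\le2s$, and in the budget case $a_1\le1/2$. The non-increasing function $\varphi(a)=1+\mu(1-a)-\lambda a$ satisfies
\begin{equation}\label{eq:tie}
\varphi(a_0)=2\varphi(a_1),\qquad\varphi(a_1)\ge1/3 .
\end{equation}
Indeed, $\varphi(a_1)$ equals $(1+q)/(1+2q)$ in the ROI case and $1/3$ in the budget case.

\ihead{The distributions}
For $i\in[2K]$, let $v^i=\frac14+\frac i{8K}\in(\frac14,\frac12]$. The value equals $v^i$ with probability $m/(2Kv^i)\le2m/K$. With the remaining probability, $(v,d)=(0,1)$. The family is indexed by sign vectors $\sigma\in\{\pm1\}^{2K}$ with $\sigma_{2j}=-\sigma_{2j-1}$ for all $j$. Given $v=v^i$, we have $d=a_0v^i$ with probability $\frac12+\sigma_i\xi$, and $d=a_1v^i$ otherwise.

In the ROI case, $f(v)=a_0v$ has surplus $ms/2=\beta_0$. This equals $\E(v-d)^+$, so $\beta=\beta_0$. In the budget case, $f(v)=a_1v$ has surplus at least $m/2$, and $\beta\le\E v=m$. So $\beta\in[\beta_0,128\beta_0]$ in both cases.

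\ihead{The benchmark}
Let $f_\sigma(v^i)=a_0v^i$ if $\sigma_i=1$, and $f_\sigma(v^i)=a_1v^i$ otherwise. Interpolate linearly between these points, and extend by constants. The slope of $f_\sigma$ is at most $a_1+4K(a_1-a_0)\le2+L/2\le L$ in absolute value. It loses when $(v,d)=(0,1)$. Exactly half of the signs are positive, so
\[
V(f_\sigma)=\tfrac m2(q+1),\qquad P(f_\sigma)=\tfrac m2(qa_0+a_1).
\]
In the ROI case this gives $P=V\le\rho$. In the budget case it gives $P=\rho\le V$. Thus $f_\sigma$ is feasible, and $\mu G(f_\sigma)=\lambda(\rho-P(f_\sigma))=0$.

Let $\mathcal L_t=u_t+\mu g_t+\lambda(\rho-c_t)$. Under $f_\sigma$, its mean is $V(f_\sigma)\le\opt$. Under an algorithm that is feasible in expectation, $\E\sum_tu_t\le\E\sum_t\mathcal L_t$. So the expected regret is at least the algorithm's expected shortfall in $\sum_t\mathcal L_t$ relative to $f_\sigma$.

Given $v_t=v^i$, by \eqref{eq:tie} the conditional mean of $\mathcal L_t-\lambda\rho$ for a bid $b$ is at most
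\[
\begin{cases}
0&\text{if }b<a_0v^i,\\
(1+2\sigma_i\xi)\,v^i\varphi(a_1)&\text{if }a_0v^i\le b<a_1v^i,\\
v^i\varphi(a_1)&\text{if }b\ge a_1v^i,
\end{cases}
\]
with equality at $b=a_0v^i$ and at $b=a_1v^i$. Given $v_t=0$, it is at most $0$. Hence $f_\sigma$ maximizes the conditional mean at every value.

Call a bid at $v^i$ a \emph{mistake} if $\sigma_i=1$ and $b\ge a_1v^i$, or if $\sigma_i=-1$ and $b<a_1v^i$. A mistake costs at least $2\xi v^i/3$. Therefore the expected regret under $\sigma$ is at least
\begin{equation}\label{eq:mist}
\frac{2\xi}3\cdot\frac m{2K}\sum_{t=1}^T\sum_{i=1}^{2K}\Pr\nolimits_\sigma\big[b_t\text{ is a mistake}\mid v_t=v^i\big].
\end{equation}

\ihead{Indistinguishability}
Fix $i$, and let $\sigma'$ be $\sigma$ with both signs in the pair of $i$ flipped. A round falls in this pair with probability at most $4m/K$. For $\xi\le1/4$, the KL divergence between Bernoulli laws with means $\frac12\pm\xi$ is $2\xi\ln\frac{1+2\xi}{1-2\xi}\le16\xi^2$. So the laws of the history before any round have divergence at most $64mT\xi^2/K\le4/9$. By Pinsker's inequality, their total variation distance is at most $1/2$.

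Every bid at $v^i$ is a mistake under exactly one of $\sigma$ and $\sigma'$. The two mistake probabilities therefore add up to at least $1/2$. Averaging \eqref{eq:mist} over $\sigma$, some member of the family has expected regret at least
\[
\frac{m\xi T}6=\Omega\Big(\min\big\{mT,\sqrt{KmT}\big\}\Big)=\Omega\left(m\min\left\{T,\sqrt{\frac{LT}{ms}}\right\}\right).
\]
The bounds on $m$ and $ms$ complete the proof.
\end{proof}

\section{Deferred proofs of Section~\ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
The inclusion $\F\subseteq\F_L$ was used only to find, for each $\theta$, a function in $\F_L$ with $R_\theta\ge R_\theta^*-1/n$. We show that a monotone function works.

Let $x(b)=\Pr[d\le b]$ and $c(b)=\E[\one{d\le b}p(b,d)]$. Both are right-continuous, and $x$ is non-decreasing. By independence, bidding $b$ at value $v$ has mean reward $\psi(v,b)=vx(b)-\theta c(b)$. Let $f_j(v)$ be the largest maximizer of $\psi(v,\cdot)$ among the multiples of $2^{-j}$ in $[0,1]$.

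For $b'<b$, the difference $\psi(v,b)-\psi(v,b')$ is non-decreasing in $v$. So $f_j$ is non-decreasing and lies in $\F_1$. By right-continuity, $\psi(v,f_j(v))$ increases to $\sup_b\psi(v,b)$ as $j\to\infty$. Monotone convergence gives $R_\theta(f_j)\to R^*_\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take $\alpha=\rho$, with $\ell$ and $\e=\e_n$ as in the proof of Theorem~\ref{thm:main}. In an epoch with $\e>1/25$, bid zero. In any other epoch, let $\hat w$ maximize $\hat U$ over $\conv(\Pi)$ subject to $\hat P\le\rho$ and $\hat G\ge-4\e$. Play $\hat w$ until rule (a) applies.

In the proof of Proposition~\ref{prop:epoch}, the bounds on $\hat U$ and $\hat P$ in \eqref{eq:est}, and the claim \eqref{eq:dual}, need only $\alpha\le\rho$. Since $|g|\le1$, the bound on $\hat G$ can be replaced by $|\hat G-G|\le2\e$. The mixture $w'$ of Step~2 then has $\hat G(w')\ge-4\e$, so it is feasible for the new program. Hence the bound on $U(\hat w)$ in \eqref{eq:what} holds, and $G(\hat w)\ge-6\e$.

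Step~4, without rule (b), gives the same regret bound as before. It also shows that the surplus of the epoch is at least $-6\e N-\e N-\e n\ge-22\e n$. Summing over the epochs proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Redefine the $\theta$-cap of $b$ as $b$ if $b$ is harmless, and as $b^\circ$ otherwise. Since $p$ is non-decreasing in $b$, every bid below a harmless bid is harmless. So capping never raises a bid or its payment. A bid that is harmless for $\theta$ is also harmless for smaller multipliers, so utilities stay nonnegative.

Part (a) of Lemma~\ref{lem:cap} holds by assumption. For part (b), if $b$ is not harmless, then neither is $b'$, and $h(b)=h(b')$. If $b$ is harmless and loses, then $h(b)=0$. If it is harmless and wins, then $h(b')\ge r(b')\ge h(b)-\theta(b'-b)$. The proof of Proposition~\ref{prop:epoch} uses no other facts about the auction. Parts (c) and (d) were used only to prove \eqref{eq:self}.

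Now set $M_z=1$ at every node. Then \eqref{eq:self} is replaced by $|Y_t(e)|\le M$ and $MY_t(e)^+\le\Delta$. In other words, it holds with $1$ in place of $H_t(e)$ on the right. The frozen case and \eqref{eq:node} then give
\[
S(z)\ge S(e)-12\eta n_Q-4\Delta_z/\eta,
\]
where $n_Q$ counts the training values in $Q$. Each training value lies in at most $\ell$ nodes of the tree in Lemma~\ref{lem:track}. So that lemma holds with an additive loss $12\ell\eta n$ in place of the factor $1-12\ell\eta$. Since rewards are at most $1$, \eqref{eq:all} becomes
\[
\max_{\pi\in\Pi}R_\theta(\pi)\ge R^*_\theta-14\ell\eta-\frac{281(1+\theta)\ell L}{\eta n}.
\]
Put $\e_n=309\,\ell\sqrt{L/n}/\alpha$, and take the power of two $\eta$ in $[\sqrt{L/n},2\sqrt{L/n})$. Whenever $\e_n\le1/25$, this shows that $\Pi$ is $(\e_n,\alpha)$-rich, with the same probability as before. As $\e_n\ge\sqrt{\ell/(\alpha n)}$, Proposition~\ref{prop:epoch} applies. Summing over the epochs as in the proof of Theorem~\ref{thm:main} gives the stated bound.
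\end{proof}

\end{document}
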